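\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=24mm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\one{\mathbf 1}
\def\Ys{Y^\sharp}
\def\Lip{\operatorname{Lip}}
\def\osc{\operatorname*{osc}}

\title{High-contrast periodic random jumps: exact rates and minimal conditions for convergence to the limit Markov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piatnitski and Zhizhina proved that a jump process in a high-contrast periodic medium, extended by a variable recording its position in the period, has a Markov scaling limit. We find the exact order of convergence of the corresponding semigroups in the uniform norm, for jump kernels with just two moments. For a connected fast phase we prove convergence in the operator norm on all bounded functions and find its order as well. The two orders can differ by a logarithm. We also prove the invariance principle for arbitrary measurable phases and coefficients, with no connectedness and no lower bound on the kernel. In the connected case we give a necessary and sufficient condition for the convergence of the semigroups.
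\end{abstract}

\section*{Introduction}

This paper is concerned with a jump process in a periodic medium in $\R^d$, $d\ge1$, made of two phases. A jump from $x$ to $y$ has intensity of order $a(x-y)$ if both points lie in the fast phase, and of order $\eps^2a(x-y)$ otherwise. The kernel $a$ is even, but the small intensities need not be symmetric, so the process need not be reversible. Let $X_\eps(t)$ be its diffusive rescaling.

Piatnitski and Zhizhina \cite{PZ} attached to $X_\eps$ a second component $k_\eps$, equal to a symbol $\star$ on the fast phase and to the position in the period on the slow one. They showed that the semigroups $T_\eps(t)$ of the extended processes converge strongly, in the uniform norm, to a Markov semigroup $T(t)$, and they deduced convergence in law. In the limit the second component is a jump process, and the first one is a Brownian motion that runs only while the second one is at $\star$. In \cite{PZ} the phases are Lipschitz, the fast phase is connected, and the coefficient of the slow jumps is continuous. The kernel is bounded, is bounded below near the origin and has three moments; it is remarked there, without proof, that two moments are enough. No rate is given.

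Our goal is to determine how fast this convergence is and when it takes place. The answers involve only the averaged intensity $a_Y(z)$ of the jumps inside the fast phase $Y$. In the model of \cite{PZ} it equals $a(z)\,|Y\cap(Y-z)|$. Put
\begin{equation}\label{omega}
\omega(\eps)=\int_{\R^d}\min\{|z|^2,\eps^2|z|^4\}\,a_Y(z)\,dz .
\end{equation}
Assume first that $a$ has two moments and that the total intensity of the fast jumps is bounded below on $Y$. This covers the setting of \cite{PZ}. Theorem \ref{T1} states that on Lipschitz data the error is bounded above and below by multiples of $\eps+\omega(\eps)$, whatever the geometry. Theorem \ref{T3} treats arbitrary bounded data for a connected fast phase, and is thus a local limit theorem in total variation. There the order is $\eps+\omega(\eps)+\varkappa(\eps)$, where the explicit term $\varkappa$ measures the anisotropy of the truncated fourth moments of $a_Y$. (If the fast jumps have no local drift at all, the lower bound is proved only up to $O(\eps)$.) In both theorems the error is $O(\eps^\beta)$, $0<\beta\le1$, if and only if $\int_{|z|>R}a_Y=O(R^{-2-\beta})$.

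Theorem \ref{T2} gives the invariance principle from every starting point under the single condition $\int|z|^2a_Y<\infty$. The fast phase may split into countably many components, and their effective matrices may be degenerate. For a connected fast phase, the semigroups converge in the uniform norm if and only if this moment is finite and the fast intensity is bounded below. All the results concern bounded time intervals.

The rates come from a comparison with an intermediate process, in which the Brownian motion is replaced by a L\'evy process that keeps the long jumps. With three correctors we show that this comparison costs $O(\eps)$ under two moments only. What is left is a computation with convolutions.

The double porosity model for differential operators goes back to \cite{ADH}, and its spectral theory to \cite{Zh}. The extension of the state space was introduced for lattice walks in \cite{JSP}. For convolution-type operators of moderate contrast, homogenization was proved in \cite{SIMA}, and $L^2$ resolvent estimates of order $\eps$ under three moments in \cite{PSSZ}.

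The closest quantitative result is due to Cherdantsev, Piatnitski and Vel\v{c}i\'c \cite{CPV}. They treat self-adjoint high-contrast convolution operators with open phases, a connected fast phase and a kernel bounded below near the origin. They obtain an upper bound for the resolvent error in $L^2$, which tends to zero under two moments and is $O(\eps)$ under three. Our estimates are two-sided, hold at every point and need no self-adjointness.

Several ideas are borrowed from classical probability. For sums of independent variables, tail criteria for power rates are due to Ibragimov \cite{Ib}, and two-sided bounds by truncated moments like \eqref{omega} are developed in Hall's book \cite{Hall}. The intermediate process is an analogue of the accompanying infinitely divisible laws. We also use the extraction of a Bernoulli part \cite{McD}, the martingale approximation of \cite{KV,DFGW} and the forward-backward decomposition of \cite{LZ}.

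Section \ref{sec1} describes the medium and the limit process. Section \ref{sec2} gives the rate of the semigroup convergence, Section \ref{sec3} the invariance principle and the necessity of the conditions, and Section \ref{sec4} the estimates in the operator norm. The corrector construction is in the Appendix.

\section{Problem setup}\label{sec1}

Let $Y\subset\T^d$ be a Borel set with $0<|Y|<1$, let $G=\T^d\setminus Y$, and let $\Ys\subset\R^d$ be the periodic extension of $Y$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$. Throughout, $a$, $\Lambda^0$ and $v$ are Borel functions such that
\begin{gather*}
a\ge0,\qquad a(-z)=a(z),\qquad a\in L^1(\R^d),\\
\alpha_1\one_Y(\xi)\one_Y(\eta)\le\Lambda^0(\xi,\eta)=\Lambda^0(\eta,\xi)\le\alpha_2\one_Y(\xi)\one_Y(\eta),
\qquad 0\le v(\xi,\eta)\le\alpha_2
\end{gather*}
for $\xi,\eta\in\T^d$, with $\alpha_1>0$. The process $X_\eps$, $0<\eps\le1$, has the generator
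$$
A_\eps f(x)=\int_{\R^d}a(z)\big(\eps^{-2}\Lambda^0+v\big)\Big(\frac x\eps,\frac x\eps+z\Big)\big(f(x+\eps z)-f(x)\big)\,dz .
$$
The semigroup $T_\eps(t)=e^{tA_\eps}$ acts on the space $B(\R^d)$ of bounded complex Borel functions. The symbol $\|\cdot\|$ denotes the supremum norm and the associated operator norm. Set
$$
a^0(\xi,z)=a(z)\Lambda^0(\xi,\xi+z),\qquad a_Y(z)=\int_{\T^d}a^0(\xi,z)\,d\xi,\qquad
\alpha(\xi)=\int_{\R^d}a(z)\one_Y(\xi+z)\,dz,
$$
and $\lambda=\alpha_2\|a\|_{L^1}$. The function $\alpha$ is continuous, and
\begin{equation}\label{sym}
a^0(\xi,z)=a^0(\xi+z,-z).
\end{equation}

We assume that {\it $\alpha>0$ on $Y$ and that $Y$ is contained in the support of the measure $\one_Yd\xi$}. This is only a normalization. Indeed, let $Y'$ consist of those points of $Y$ which lie in the support and satisfy $\alpha>0$. The continuous function $a*\one_{Y\setminus Y'}$ has zero integral over $Y$, hence vanishes on $Y'$. Thus $Y'$ has both properties, and passing from $Y$ to $Y'$ changes only the intensities of the jumps out of a null set, into which the process never jumps. We exclude the trivial case $Y'=\emptyset$.

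The following conditions are imposed only where stated:
$$
{\rm(M)}\ \ \int|z|^2a_Y(z)\,dz<\infty;\qquad
{\rm(M')}\ \ \int|z|^2a(z)\,dz<\infty;\qquad
{\rm(U)}\ \ \inf_Y\alpha>0 .
$$
Condition (M$'$) implies (M), and the two are equivalent if $|Y|>1/2$. If $a>0$ near the origin, then $\alpha>0$ on the compact set $\overline Y$, so (U) holds for every $Y$.

We next decompose the fast phase. Let $\bar a=\min\{a,1\}$ and
$$
K_1(x,y)=\bar a(x-y),\qquad K_{n+1}(x,y)=\int_{\Ys}K_n(x,z)\,\bar a(z-y)\,dz .
$$
Since $\bar a\in L^1\cap L^2$, the kernels $K_n$ with $n\ge2$ are continuous. They are symmetric, and $K_2(x,x)>0$ on the set $\Omega=\overline{\Ys}\cap\{\alpha>0\}\supset\Ys$. Write $x\sim y$ if $K_n(x,y)>0$ for some $n\ge2$. Every neighbourhood of a point of $\Omega$ meets $\Ys$ in a set of positive measure, so $\sim$ is an equivalence relation on $\Omega$ with relatively open classes. The traces of the classes on $\Ys$ are called {\it clusters}. Their projections to $\T^d$ form an at most countable partition of $Y$ into sets $Y_j$ of positive measure, the {\it components}. We call $\Ys$ {\it connected} if it is a single cluster. For open $Y$ and continuous $a$ this is the notion used in \cite{PZ}.

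Let $Z_s$ be the process in $\R^d$ that jumps from $y$ to $y+z$ with intensity $a^0(y,z)$. Its projection to $\T^d$ has the generator
$$
\mathcal Ah(\xi)=\int a^0(\xi,z)\big(h(\xi+z)-h(\xi)\big)dz .
$$
Let $\Pi$ be the operator that replaces a function on each $Y_j$ by its mean over $Y_j$ and leaves it unchanged on $G$. Denote by $\mathfrak d_s(\xi)$ the total variation norm of $e^{s\mathcal A}(\xi,\cdot)-\Pi(\xi,\cdot)$.

\begin{lemma}\label{L1}
{\rm(i)} The process $Z$ started in a cluster never leaves it.

{\rm(ii)} $\mathfrak d_s(\xi)\to0$ as $s\to\infty$, for every $\xi$.

{\rm(iii)} Under {\rm(U)} there are finitely many components and $\|\mathfrak d_s\|\le Ce^{-cs}$. If moreover $\Ys$ is connected, then $\Pr_x(Z_1\in dy)\ge c\,dy$ for $x,y\in\Ys$, $|x-y|\le2\sqrt d$.
\end{lemma}

\begin{proof}
(i) Fix $x\in\Ys$ and let $\mathcal N=\{y\in\Ys:K_3(x,y)=0\}$. Then $\int_{\Ys}K_2(x,z)(\bar a*\one_{\mathcal N})(z)dz=0$. The integrand is continuous and $K_2(x,x)>0$, so $(\bar a*\one_{\mathcal N})(x)=0$. Hence there are no jumps from $x$ to $\mathcal N$.

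(ii) On $G$ we have $\mathfrak d_s=0$. Expanding the exponential gives
\begin{equation}\label{minor}
\Pr_x(Z_1\in dy)\ge e^{-\lambda}\sum_{n\ge2}\frac{\alpha_1^n}{n!}K_n(x,y)\,dy,\qquad x,y\in\Ys .
\end{equation}
So $e^{\mathcal A}$ dominates a positive density on $Y_j\times Y_j$, and the null space of the self-adjoint operator $\mathcal A\le0$ in $L^2(Y_j)$ consists of constants. Therefore $e^{s\mathcal A}h\to\Pi h$ in $L^2(Y_j)$, and by density in $L^1(Y_j)$ for $h\in L^1(Y_j)$. It remains to note that $e^{\sigma\mathcal A}(\xi,\cdot)$ is absolutely continuous apart from an atom of mass at most $e^{-\alpha_1\alpha(\xi)\sigma}$, and to take $\sigma$ large.

(iii) Now $\Omega=\overline{\Ys}$. The projections of the classes partition $\overline Y$ into relatively open sets, so they are compact and finite in number. The density in \eqref{minor} and its periodization are lower semicontinuous, hence bounded below on any compact set where they are positive. This gives Doeblin's condition on each $Y_j$ and also the last claim.
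\end{proof}

Under (M) define symmetric matrices $\Theta_j\ge0$ by
\begin{equation}\label{Theta}
\Theta_jp\cdot p=\inf_{h\ {\rm bounded}}\frac1{2|Y_j|}\int_{Y_j}\int_{\R^d}a^0(\xi,z)\big(p\cdot z+h(\xi+z)-h(\xi)\big)^2dz\,d\xi .
\end{equation}
If $\Ys$ is connected, the single matrix $\Theta$ is positive definite. To see this, take a coordinate vector $e_l$, an integer $n$ and a small ball whose trace $O$ on $\Ys$ has positive measure and satisfies $K_n\ge c$ on $O\times(O+e_l)$. Put $g(y)=p\cdot y+h(y)$. By telescoping along $n$ steps, the integral in \eqref{Theta} dominates a multiple of the mean of $(g(y)-g(x))^2$ over $O\times(O+e_l)$. By Jensen's inequality this mean is at least $p_l^2$.

The limit process $(X(t),k(t))$ lives on $E=\R^d\times G^\star$, where $G^\star$ is the union of $G$ and of isolated points $\star_j$, one for each component. Let $\mathbf k:\T^d\to G^\star$ send $Y_j$ to $\star_j$ and fix the points of $G$, and put $k_\eps(t)=\mathbf k(X_\eps(t)/\eps)$. We identify functions on $E$ with functions $F(x,\xi)$ on $\R^d\times\T^d$ satisfying $\Pi F=F$. The generator of the limit process is
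\begin{equation}\label{L}
LF=\sum_j\one_{Y_j}\Theta_j\cdot\nabla\nabla F+\Pi V_0F,
\end{equation}
where $\nabla=\nabla_x$ and, for $\eps\ge0$,
$$
V_\eps F(x,\xi)=\int a(z)\,v(\xi,\xi+z)\big(F(x+\eps z,\xi+z)-F(x,\xi)\big)dz .
$$
In other words, $k$ is the jump process with the bounded generator $\Pi V_0$. Given $k$, the component $X$ is a Brownian motion with covariance $2\Theta_j$ while $k=\star_j$, and it is at rest while $k\in G$. We write $T(t)$ for the semigroup of this process, and set $\pi_\eps F(x)=F(x,x/\eps)$. In the setting of \cite{PZ} these are the objects constructed there.

Positive constants $c,C$ may depend on the medium and on the time or time horizon under consideration, but not on $\eps$. The notation $f\asymp g$ means $cg\le f\le Cg$ for small $\eps$.

\section{Semigroup convergence and its exact rate}\label{sec2}

Let $\Lip F$ be the supremum over $\xi$ of the Lipschitz constant of $F(\cdot,\xi)$, and put
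$$
\Delta_\eps(t)=\sup\big\{\|T_\eps(t)\pi_\eps F-\pi_\eps T(t)F\|:\ F\hbox{ Borel on }E,\ \|F\|+\Lip F\le1\big\}.
$$

We begin with a representation of the semigroups in which $\xi$ is an independent variable. A {\it kernel operator} is an operator
$$
MF(x,\xi)=\int M(\xi;dz,d\eta)\,F(x+z,\eta),
$$
where the signed measures $M(\xi;\cdot)$ have uniformly bounded variation. Kernel operators commute with shifts, convolutions and derivatives in $x$. In particular $\Lip MF\le\|M\|\Lip F$. Identities involving derivatives are understood on functions all of whose $x$-derivatives are bounded. The resulting estimates extend to Lipschitz functions by mollification.

The following kernel operators are Markov:
$$
P^\eps_sF(x,\xi)=\E_\xi F\big(x+\eps(Z_{s/\eps^2}-Z_0),Z_{s/\eps^2}\big),\qquad W_\eps=I+\lambda^{-1}V_\eps,
$$
$$
\Gamma_s=\one_G+\sum_j\one_{Y_j}e^{s\Theta_j\cdot\nabla\nabla}\,\Pi .
$$
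Let $\hat A_\eps$ be the sum of $V_\eps$ and the generator of $P^\eps_s$, and let $\hat T_\eps(t)=e^{t\hat A_\eps}$. Then $T_\eps(t)\pi_\eps=\pi_\eps\hat T_\eps(t)$. Take a Poisson clock of rate $\lambda$. Let $N$ be the number of its rings in $[0,t]$, and let $s_0,\dots,s_N$ be the lengths of the intervals into which they cut $[0,t]$. Conditioning on the clock gives
\begin{equation}\label{Dyson}
\hat T_\eps(t)=\E\big[P^\eps_{s_0}W_\eps P^\eps_{s_1}\cdots W_\eps P^\eps_{s_N}\big],\qquad
T(t)=\E\big[\Gamma_{s_0}W_0\Gamma_{s_1}\cdots W_0\Gamma_{s_N}\big].
\end{equation}
The second formula extends $T(t)$ to all bounded $F(x,\xi)$, with $T(t)=T(t)\Pi$. Given $N\ge1$, each $s_i$ has density at most $N/t$. Hence
\begin{equation}\label{clock}
\E\Big[(N+1)\sum_{i=0}^Ns_i^{-1/2}\Big]\le C(t_0)\,t^{-1/2},\qquad0<t\le t_0 .
\end{equation}

\begin{theorem}\label{T1}
Assume {\rm(M$'$)} and {\rm(U)}. Then $\Delta_\eps(t)\le C(t_0)\,t^{-1/2}(\eps+\omega(\eps))$ for $0<t\le t_0$, and for every fixed $t>0$
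$$
\Delta_\eps(t)\asymp\eps+\omega(\eps).
$$
\end{theorem}

\begin{proof}
We first construct the intermediate process. The local drift
$$
b(\xi)=\int z\,a^0(\xi,z)\,dz
$$
is bounded, and $\Pi b=0$ by \eqref{sym}. By Lemma \ref{L1} the operator $\mathcal R=\int_0^\infty(e^{s\mathcal A}-\Pi)ds$ is bounded, and $\mathcal A\mathcal R=\Pi-I$. So the corrector $\varphi=\mathcal Rb$ is bounded, and the corrected jump $u(\xi,z)=z+\varphi(\xi+z)-\varphi(\xi)$ satisfies
\begin{equation}\label{harm}
\int u(\xi,z)\,a^0(\xi,z)\,dz=0\quad\hbox{for all }\xi,\qquad u(\xi+z,-z)=-u(\xi,z).
\end{equation}
Let $\nu_j$ be the image of the measure $|Y_j|^{-1}\one_{Y_j}(\xi)a^0(\xi,z)\,d\xi\,dz$ under $u$. It is finite and symmetric. By \eqref{harm} the function $p\cdot\varphi$ is a minimizer in \eqref{Theta}. Thus $\Theta_j=\frac12\int u\otimes u\,d\nu_j$, and $\nu_j$ is carried by the range $\mathcal V_j$ of $\Theta_j$. Fix $r\ge1+4\|\varphi\|$ such that
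$$
\Theta_j^r:=\frac12\int_{|u|\le r}u\otimes u\,d\nu_j\ \ge\ \frac12\Theta_j\quad\hbox{for all }j .
$$
Since $|u-z|\le r/2$, we have for all $\varrho>0$
\begin{equation}\label{compare}
c\,\omega(\varrho)-C\varrho^2\le\sum_j\int_{|u|>r}\min\{|u|^2,\varrho^2|u|^4\}\,d\nu_j\le C\omega(\varrho).
\end{equation}
Put
$$
\delta_hf(x)=\tfrac12\big(f(x+h)+f(x-h)\big)-f(x)-\tfrac12(h\cdot\nabla)^2f(x),
$$
$$
\mathcal D_j^\eps=\eps^{-2}\int_{|u|>r}\delta_{\eps u}\,\nu_j(du),\qquad
\mathcal L_j^\eps=\Theta_j\cdot\nabla\nabla+\mathcal D_j^\eps,\qquad
U^\eps_s=\one_G+\sum_j\one_{Y_j}e^{s\mathcal L_j^\eps}\,\Pi .
$$
The operator $\mathcal L^\eps_j$ is the sum of $\Theta^r_j\cdot\nabla\nabla$ and the generator of a compound Poisson process, so $U^\eps_s$ is Markov. Let $\tilde T_\eps(t)$ be given by the second formula in \eqref{Dyson} with $U^\eps$ in place of $\Gamma$.

\begin{proposition}\label{P1}
Under {\rm(M$'$)} and {\rm(U)} there are kernel operators $M_l=M_l(s,\eps)$, with norms bounded uniformly in $s>0$ and $\eps$, such that
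$$
P^\eps_s-U^\eps_s=\big(e^{s\mathcal A/\eps^2}-\Pi\big)+\eps\sum_{l=1}^dM_l\,\partial_l .
$$
\end{proposition}

We postpone the proof to the Appendix. As $e^{-cs/\eps^2}\le C\eps s^{-1/2}$, the proposition gives
\begin{equation}\label{PU}
\|(P^\eps_s-U^\eps_s)F\|\le C\eps\big(\Lip F+s^{-1/2}\|F\|\big).
\end{equation}
By Taylor's formula, with uniformly bounded kernel operators $M'_l$,
\begin{equation}\label{WW}
W_\eps-W_0=\eps\sum_lM_l'\,\partial_l .
\end{equation}

We next compare $U^\eps_s$ with $\Gamma_s$. We have $\|\delta_hf\|\le\|(h\cdot\nabla)^nf\|$ for $n=2$ and $n=4$. For $h\in\mathcal V_j$, each derivative $h\cdot\nabla$ applied to $e^{s\Theta_j^r\cdot\nabla\nabla}$ costs a factor $C|h|s^{-1/2}$. So by \eqref{compare}
\begin{equation}\label{Dest}
\|\mathcal D^\eps_je^{s\Theta^r_j\cdot\nabla\nabla}f\|\le Cs^{-1}\omega(\eps/\sqrt s)\min\{\|f\|,\sqrt s\,\Lip f\}.
\end{equation}
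For $0\le\sigma\le s$ the operator $e^{s\Theta_j\cdot\nabla\nabla+\sigma\mathcal D_j^\eps}$ is the product of $e^{s\Theta^r_j\cdot\nabla\nabla}$ and a convolution with a probability measure. Integrating its $\sigma$-derivative we obtain
\begin{equation}\label{UG}
\|(U^\eps_s-\Gamma_s)F\|\le C\omega(\eps/\sqrt s)\min\{\|F\|,\sqrt s\,\Lip F\},\qquad
\omega(\eps/\sqrt s)\le\omega(\eps)\max\{1,s^{-1}\}.
\end{equation}

Now replace the factors in \eqref{Dyson} one at a time. None of them increases $\|F\|$ or $\Lip F$. By \eqref{clock}, \eqref{PU}, \eqref{WW} and \eqref{UG}, every $F$ on $\R^d\times\T^d$ with $\|F\|+\Lip F\le1$ satisfies
\begin{equation}\label{two}
\|\hat T_\eps(t)F-\tilde T_\eps(t)F\|\le C(t_0)\,t^{-1/2}\eps,\qquad
\|\tilde T_\eps(t)F-T(t)F\|\le C(t_0)\,t^{-1/2}\omega(\eps).
\end{equation}
This proves the upper bound. For the lower bound we start with the plane waves $f_l(x)=e^{ix_l}$.

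\begin{lemma}\label{L2}
Fix $t>0$ and let $\Delta^{\rm pw}_\eps=\max_l\sup_{\eps\Ys}|T_\eps(t)f_l-\pi_\eps T(t)f_l|$. Then $\Delta_\eps^{\rm pw}\ge c\,\omega(\eps)-C\eps$. If $b\not\equiv0$, then also $\Delta^{\rm pw}_\eps\ge c\eps$ for small $\eps$.
\end{lemma}

\begin{proof}
We have $\mathcal D_j^\eps f_l=\psi_{jl}f_l$, where
$$
\psi_{jl}=\eps^{-2}\int_{|u|>r}\big(\cos\eps u_l-1+\tfrac12\eps^2u_l^2\big)\,d\nu_j\ \ge\ c\int_{|u|>r}\min\{u_l^2,\eps^2u_l^4\}\,d\nu_j .
$$
Let $\tau_n$ be the time spent by $k$ at $\star_n$ during $[0,t]$. Keeping only the event $N=0$, we get
$$
\big|(\tilde T_\eps(t)-T(t))f_l\big|(x,\star_j)=\E_{\star_j}\Big[e^{-\sum_n\tau_n(\Theta_n)_{ll}}\big(e^{\sum_n\tau_n\psi_{nl}}-1\big)\Big]\ge c\,\psi_{jl}.
$$
The first claim follows from \eqref{compare} and \eqref{two}.

For the second claim, observe that $\eps\hat A_\eps(gf_l)=ib_l\,gf_l+O(\eps)$ for any bounded $g(\xi)$ with $\Pi g=g$. Since $\Pi b=0$, \eqref{two} gives
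$$
\eps\hat A_\eps\hat T_\eps(t)f_l=\hat T_\eps(t)(ib_lf_l)+O(\eps)=o(1).
$$
On the other hand, $T(t)f_l=gf_l$ with $g=\Pi g\ge c$. So $H=\hat T_\eps(t)f_l-T(t)f_l$ satisfies $|\eps\hat A_\eps H|\ge c|b_l|-o(1)$. The modulus $|H|$ depends only on $\xi$, and for $\xi\in Y$ the form of $\hat A_\eps$ gives $|\eps\hat A_\eps H|\le C\eps^{-1}\Delta_\eps^{\rm pw}+C\eps$. As $b=0$ on $G$, the claim follows.
\end{proof}

It remains to show that $\Delta_\eps(t)\ge c\eps$ in every medium. Since $0<|Y_1|<1$, there is $n\in\Z^d\setminus\{0\}$ such that $h(\xi)=e^{2\pi in\cdot\xi}$ has a nonzero mean $\bar h$ over $Y_1$. The function $F(x,\xi)=\eps h(x/\eps)\one_{Y_1}(\xi)$ is a function on $E$ with $\|F\|+\Lip F\le C$. Also $\pi_\eps F=\eps\pi_\eps H$, where $H(x,\xi)=h(\xi)\one_{Y_1}(\xi)$. Apply \eqref{two} to $H$. Uniformly in $x$ with $x/\eps\in Y_1$,
$$
T_\eps(t)\pi_\eps F(x)=\eps\big(\bar h\,\Pr_{\star_1}(k(t)=\star_1)+o(1)\big),\qquad
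\pi_\eps T(t)F(x)=\eps\,\theta_\eps\,h(x/\eps)
$$
with a number $\theta_\eps$. The probability here is positive. The functions $1$ and $h$ are linearly independent on $Y_1$, so a nonzero constant is at a positive distance from the multiples of $h$. Hence $\Delta_\eps(t)\ge c\eps$. Together with Lemma \ref{L2} this proves Theorem \ref{T1}.
\end{proof}

The test functions used in the lower bound are continuous on $E$. Multiplying them by wide cut-offs shows that the bound is unchanged if $F$ is restricted to the space $C_0(E)$ of \cite{PZ}.

\section{Invariance principle in an arbitrary periodic medium}\label{sec3}

We now drop (M$'$) and (U). Fix $t_0>0$ and $\xi\in\T^d$. Start $X_\eps$ at a point $x\in\eps(\xi+\Z^d)$ and the limit process at $(x,\mathbf k(\xi))$. Let
$$
\mathbf d_\eps(\xi)=\sup_\Psi\big|\E\Psi(X_\eps,k_\eps)-\E\Psi(X,k)\big|,
$$
where $\Psi$ runs over the measurable functionals of paths on $[0,t_0]$ such that
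$$
|\Psi|\le1,\qquad|\Psi(X,k)-\Psi(X',k)|\le\sup_{t\le t_0}|X(t)-X'(t)| .
$$
The quantity $\mathbf d_\eps(\xi)$ does not depend on $x$. No continuity in $k$ is required of $\Psi$. In particular, if $\mathbf d_\eps(\xi)\to0$ for all $t_0$ and the starting points converge, then $(X_\eps,k_\eps)\Rightarrow(X,k)$ in $D_E[0,\infty)$.

\begin{theorem}\label{T2}
{\rm(a)} Under {\rm(M)}, $\mathbf d_\eps(\xi)\to0$ as $\eps\to0$ for every $\xi\in\T^d$.

{\rm(b)} Under {\rm(M)} and {\rm(U)} the convergence is uniform in $\xi$. Consequently
\begin{equation}\label{strong}
\|T_\eps(t)\pi_\eps F-\pi_\eps T(t)F\|\to0,\qquad t\ge0,
\end{equation}
for each bounded Borel $F$ on $E$ that is uniformly continuous in $x$, uniformly in $k$.

{\rm(c)} If {\rm(U)} holds and {\rm(M)} fails, there is a component $Y_j$ such that, for every $\xi\in Y_j$ and $t>0$, the family $X_\eps(t)-X_\eps(0)$ is not tight as $\eps\to0$.
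\end{theorem}

\begin{proof}
We first treat the stationary fast process. The result is a case of the principle of \cite{KV,DFGW}, and we include the short proof.

\begin{lemma}\label{L3}
Assume {\rm(M)}, and let $Z_0$ be uniform on $Y_j$ modulo $\Z^d$. Then $\eps(Z_{t/\eps^2}-Z_0)$ converges in law to the Brownian motion with covariance $2\Theta_j$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of functions $f(\xi,z)=-f(\xi+z,-z)$ that are square integrable with respect to $|Y_j|^{-1}\one_{Y_j}a^0\,d\xi\,dz$. Let $\Sigma_s(f)$ be the sum of $f(Z_{\sigma-},Z_\sigma-Z_{\sigma-})$ over the jump times $\sigma\le s$. Let $\mathcal M$ be the martingale obtained by compensating $\Sigma(f)$, and let $\hat{\mathcal M}$ be the same martingale for the path reversed at time $s$. By \eqref{sym} they have the same law. By the antisymmetry of $f$ the compensators cancel in the identity
$$
2\Sigma_\sigma(f)=\mathcal M_\sigma-\hat{\mathcal M}_s+\hat{\mathcal M}_{s-\sigma},
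$$
valid at all times $\sigma\le s$ without a jump. Doob's inequality gives $\E\sup_{\sigma\le s}\Sigma_\sigma(f)^2\le Cs\|f\|_{\mathcal H}^2$.

Decompose $z=u+g$ coordinatewise, where $g$ lies in the closure in $\mathcal H$ of the functions $h(\xi+z)-h(\xi)$ with bounded $h$, and $u$ is orthogonal to them. For such functions $\Sigma_s$ is bounded, so the maximal inequality yields $\eps\sup_{t\le t_0}|\Sigma_{t/\eps^2}(g)|\to0$ in $L^2$. Orthogonality means that $\int u\,a^0dz=0$ for almost every $\xi$. Thus $\Sigma_s(u)$ is a square integrable martingale with stationary ergodic increments, and its covariance is $2s\Theta_j$ by \eqref{Theta}. The functional central limit theorem for such martingales finishes the proof.
\end{proof}

For $\xi\in Y_j$ let $\beta_\eps(\xi)$ be the distance between the two laws in Lemma \ref{L3} on $[0,t_0]$, tested on functionals bounded by $1$ and $1$-Lipschitz for the uniform norm. Put $\beta_\eps=0$ on $G$. The limit has continuous paths, so Skorokhod's representation gives $\beta_\eps\to0$ pointwise.

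Fix $\ell>0$ and run the Poisson clock on $[0,t_0]$. With probability tending to one, all the $s_i$ exceed $2\ell\eps^2$. In that case mark a segment of length $\ell\eps^2$ at both ends of each of the $N+1$ intervals. Let $X'_\eps$ and $X'$ be the paths obtained from $X_\eps$ and $X$ by deleting the increments over the marked segments and at the rings. In microscopic units all the jump intensities are dominated by $Ca(z)$. So $\sup|X_\eps-X'_\eps|$ is $\eps$ times a random variable that is tight uniformly in $\eps$ and $\xi$. Likewise $\sup|X-X'|\to0$ in probability, and this is uniform in $\xi$ if there are finitely many components.

Condition on the clock. Let $\xi_i$ be the position on the torus at the start of the $i$-th interval. By Lemma \ref{L1}(i), $k_\eps=\mathbf k(\xi_i)$ on the whole interval. Across a marked segment the position on the torus moves according to $e^{\ell\mathcal A}$. Replace these kernels by $\Pi$, one at a time and in chronological order. The two replacements in the $i$-th interval change the expectation of $\Psi(X'_\eps,k_\eps)$ by at most $(\Pi W_0)^i(\mathfrak d_\ell+\Pi\mathfrak d_\ell)(\xi)$.

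After all the replacements, $(\xi_i)$ is a Markov chain with kernel $\Pi W_0$. Given this chain, the unmarked pieces of the path are independent. Each of them is constant if $\xi_i\in G$, and is a piece of the process of Lemma \ref{L3} otherwise. Replacing the latter pieces by Brownian ones, we arrive at the law of $(X',k)$. Therefore, for fixed $\ell$,
$$
\mathbf d_\eps(\xi)\le o(1)+\E\sum_{i=0}^N(\Pi W_0)^i\big(\mathfrak d_\ell+\Pi\mathfrak d_\ell+\beta_\eps\big)(\xi).
$$
Let $\eps\to0$ and then $\ell\to\infty$. Lemma \ref{L1}(ii) and dominated convergence give (a). Under (U), Lemma \ref{L1}(iii) makes all the limits uniform in $\xi$. This gives (b), first for Lipschitz $F$ and then, by mollification, in general.

We turn to (c). There are finitely many components, so $\int_{Y_j}\int z_l^2a^0\,dz\,d\xi=\infty$ for some $j$ and $l$. In $L^2(Y_j)$, with the normalized measure and norm $\|\cdot\|_2$, consider the forms
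$$
\mathcal E_\theta(h)=\frac1{2|Y_j|}\int_{Y_j}\int a^0(\xi,z)\,|e^{i\theta z_l}h(\xi+z)-h(\xi)|^2dz\,d\xi\ \le\ 2\lambda\|h\|_2^2 .
$$
Let $\mathfrak e(\theta)=\inf\{\mathcal E_\theta(h):\|h\|_2=1\}$. We claim that $\mathfrak e(\theta)/\theta^2\to\infty$ as $\theta\to0$.

Otherwise $\mathcal E_\theta(h_\theta)\le C\theta^2$ with $\|h_\theta\|_2=1$ along a sequence $\theta\to0$. Lemma \ref{L1}(iii) and the symmetry of $\mathcal A$ give $\mathcal E_0(h)\ge c\|h-\Pi h\|_2^2$. For a large fixed $R$ this remains true, with $c/2$, when the integration is restricted to $|z|\le R$. On that set $|e^{i\theta z_l}-1|\le R|\theta|$. Hence $\|h_\theta-\Pi h_\theta\|_2\le C|\theta|$. It follows that $|\Pi h_\theta|\to1$ and
$$
|\Pi h_\theta|^2\,\mathcal E_\theta(1)\le2\mathcal E_\theta(h_\theta)+2\mathcal E_\theta(h_\theta-\Pi h_\theta)\le C\theta^2 .
$$
By Fatou's lemma $\int_{Y_j}\int z_l^2a^0<\infty$, a contradiction.

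The function $\xi\mapsto\E_\xi e^{i\theta(Z_s-Z_0)_l}$ is the image of $1$ under the semigroup of the form $\mathcal E_\theta$, so its $L^2$ norm is at most $e^{-s\mathfrak e(\theta)}$. By the Markov property at time $s/2$,
$$
\big|\E_\xi e^{i\theta(Z_s-Z_0)_l}\big|\le\mathfrak d_{s/2}(\xi)+e^{-s\mathfrak e(\theta)/2}.
$$
For $s=t/\eps^2$ and $\theta=\eps p$, $p\ne0$, the right-hand side tends to zero. Integrating against a Gaussian density in $p$, we see that $\eps|Z_{t/\eps^2}-Z_0|\to\infty$ in probability. With probability $e^{-\lambda t}$ the clock does not ring in $[0,t]$, and then $X_\eps$ is the rescaled fast process. This proves (c).
\end{proof}

\begin{corollary}\label{C1}
Let $\Ys$ be connected. Then \eqref{strong} holds for all $F$ as in Theorem \ref{T2}, with some positive definite matrix $\Theta$ in \eqref{L}, if and only if both {\rm(M)} and {\rm(U)} hold.
\end{corollary}

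\begin{proof}
Sufficiency is part (b). For necessity fix $t>0$ and take $F=(1-|x|/R)_+$. If (U) holds and (M) fails, the proof of (c) gives $\limsup_{\eps\to0} T_\eps(t)F(\eps\xi)\le1-e^{-\lambda t}$ for $\xi\in\Ys$, whereas $T(t)F(0,\star)\to1$ as $R\to\infty$.

If (U) fails, choose $\xi_\eps\in\Ys\cap[0,1)^d$ with $\alpha(\xi_\eps)\le\eps^2$. Started at $\eps\xi_\eps$, the process makes no jump before time $t$ with probability at least $e^{-(\alpha_2+\lambda)t}$. However, $\sup_xT(t)F(x,\star)\to0$ as $R\to0$.
\end{proof}

\begin{remark}
Let $d=1$, $Y=(0,\frac14)\setminus\{\frac18\}$, and let $a$ be the indicator of the set where $|z|\in(\frac18,\frac14)\cup(\frac98,\frac54)$. Then $\Ys$ is connected and $\alpha(\xi)=2|\xi-\frac18|$ on $Y$. In this medium the invariance principle holds from every starting point, although the semigroups do not converge in the uniform norm.
\end{remark}

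\section{Semigroup convergence in the operator norm}\label{sec4}

In this section (M$'$) and (U) hold, $\Ys$ is connected, and $t>0$ is fixed. We omit the index $j$. Let $\gamma_s$ and $\gamma_s^\eps$ be the convolution kernels of $e^{s\Theta\cdot\nabla\nabla}$ and $e^{s\mathcal L^\eps}$. Both contain a nondegenerate Gaussian factor, so
\begin{equation}\label{grad}
\|\nabla\gamma_s\|_{L^1}+\|\nabla\gamma^\eps_s\|_{L^1}\le Cs^{-1/2}.
\end{equation}
Let $\tau$ be the time spent by $k$ at $\star$ during $[0,t]$. Let $\eta_t=k(t)$ if $k(t)\in G$, and let $\eta_t$ be an independent uniform point of $Y$ otherwise. Denote by $\mu$ the sum of Lebesgue measure on $(0,t)$ and the unit mass at $t$.

\begin{lemma}\label{L4}
For $s>0$ we have $\Pr_{\mathbf k(\xi)}(\tau\in ds,\,\eta_t\in d\eta)=m(s,\xi,\eta)\,\mu(ds)\,d\eta$, where $m$ is bounded and is Lipschitz in $s\in(0,t)$, uniformly in $\xi,\eta$. If the state $\star$ is not absorbing, then
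$$
m_0:=\sup_\xi\int_{\T^d}m(0+,\xi,\eta)\,d\eta>0 .
$$
\end{lemma}

\begin{proof}
Condition on $N=n$. The successive states of $k$ are independent of $s_0,\dots,s_n$. Let $q$ of these states be equal to $\star$. If $q=0$ then $\tau=0$, and if $q=n+1$ then $\tau=t$. Otherwise $\tau/t$ has the density $n\binom{n-1}{q-1}y^{q-1}(1-y)^{n-q}$, which is bounded by $n$ and has derivative bounded by $n^2$.

The kernel $W_0$ sends a measure with density at most $1$ to a measure with density at most $2$. Decomposing according to the last visit to $\star$, we find that on the event $q\ge1$ the law of $\eta_t$ has density at most $(n+1)2^n/|Y|$. All these bounds are summable against the Poisson weights. If $\star$ is not absorbing and $\xi\in Y$, the term $n=q=1$ makes a positive contribution at $s=0+$.
\end{proof}

Thus on the event $\tau>0$ the limit process has a transition density. Evaluating it on the graph of $y\mapsto y/\eps$ gives the operator
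$$
\mathcal Q_\eps f(x)=\int_{\R^d}\int m\Big(s,\frac x\eps,\frac y\eps\Big)\gamma_s(y-x)\,\mu(ds)\,f(y)\,dy .
$$
The event $\tau=0$ corresponds to the semigroup $S_\eps(t)$ of $X_\eps$ killed on $\eps\Ys$. Up to a dilation, $S_\eps(t)$ does not depend on $\eps$, and $S_\eps(t)f=0$ on $\eps\Ys$. For rough data this term has to be kept, just as the soft operator on the whole space is kept in the spectral analysis of \cite{CPV}. Define
$$
\Delta^{\rm op}_\eps(t)=\|T_\eps(t)-S_\eps(t)-\mathcal Q_\eps\|_{B(\R^d)\to B(\R^d)},
$$
$$
\varkappa(\eps)=\eps^2\int_1^{1/\eps}\osc_{\Theta p\cdot p=1}Q_R(p)\,\frac{dR}R,\qquad
Q_R(p)=\int_{|z|\le R}(p\cdot z)^4a_Y(z)\,dz,
$$
where osc is the maximum minus the minimum. Since $Q_R(p)\le|p|^4R^2\omega(1/R)$ and $Q_R$ increases with $R$, we have $\varkappa(\eps)\to0$ and $\varkappa(\eps)\le C\omega(\eps)\log(1/\eps)$. For $d=1$ we have $\varkappa=0$.

\begin{theorem}\label{T3}
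Assume {\rm(M$'$)} and {\rm(U)}, and let $\Ys$ be connected. Then $\Delta^{\rm op}_\eps(t)\le C(\eps+\omega(\eps)+\varkappa(\eps))$. If the state $\star$ is not absorbing, as is always the case in \cite{PZ}, then
$$
\eps+\Delta^{\rm op}_\eps(t)\ \asymp\ \eps+\omega(\eps)+\varkappa(\eps).
$$
If in addition $b\not\equiv0$, the term $\eps$ on the left can be omitted.
\end{theorem}

\begin{proof}
Let $\tilde{\mathcal Q}_\eps$ be defined as $\mathcal Q_\eps$ with $\gamma_s^\eps$ in place of $\gamma_s$.

\begin{lemma}\label{L5}
$\|T_\eps(t)-S_\eps(t)-\tilde{\mathcal Q}_\eps\|\le C\eps$.
\end{lemma}

\begin{proof}
Let $D_l$ be the difference $f(x+\eps e_l)-f(x)$ in the variable $x$. It commutes with kernel operators and with $\pi_\eps$. Let $\check P_s$ be the semigroup of $\eps Z_{s/\eps^2}$ on $B(\eps\Ys)$, so that $\pi_\eps P^\eps_s=\check P_s\pi_\eps$ on $\eps\Ys$. By Lemma \ref{L1}(iii),
$$
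\check P_{\eps^2}=\theta\,(I+\tfrac12D_l)R_1+(1-\theta)R_2
$$
with $\theta\in(0,1)$ independent of $\eps$. Here $R_1$ is the average over the fast part of the cell containing $x$, and $R_2$ is a Markov operator. Both commute with $D_l$. The unimodality of the binomial coefficients gives $\|D_l(I+\frac12D_l)^n\|\le C(n+1)^{-1/2}$. In the expansion of the $n$-th power of $\check P_{\eps^2}$, the number of factors $I+\frac12D_l$ is binomial with parameters $n,\theta$. Hence
\begin{equation}\label{Bern}
\|D_l\check P_s\|\le C\eps s^{-1/2}.
\end{equation}

Next we lift a function $f\in B(\R^d)$ with $\|f\|\le1$. Take $0\le\chi\in C_0^\infty(0,1)$ with integral one, and put
$$
\rho(x)=\prod_{l=1}^d\int_{x_l}^{x_l+1}\chi,\qquad
F(x,\xi)=\sum_{y\in\eps(\xi+\Z^d)}\rho\Big(\frac{x-y}\eps\Big)f(y).
$$
The integer shifts of $\rho$ form a partition of unity, and $\rho(0)=1$. So $\|F\|\le1$ and $\pi_\eps F=f$. Differentiating $\rho$ we also get
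\begin{equation}\label{adm}
\eps\,\partial_lF=D_lF_l\quad\hbox{with }\|F_l\|\le C .
\end{equation}
Kernel operators of norm at most one preserve \eqref{adm}. We claim that any $F$ with $\|F\|\le1$ and \eqref{adm} satisfies
\begin{equation}\label{TV}
\|\pi_\eps\one_Y(P^\eps_s-U^\eps_s)F\|\le C\eps s^{-1/2}.
\end{equation}
Indeed, $P^\eps_{2s}-U^\eps_{2s}=P^\eps_s(P^\eps_s-U^\eps_s)+(P^\eps_s-U^\eps_s)U^\eps_s$, and all these operators commute with $\one_Y$. The second term is estimated by \eqref{PU} and \eqref{grad}. For the first term, Proposition \ref{P1} and \eqref{adm} give on $\eps\Ys$
$$
\pi_\eps P^\eps_s(P^\eps_s-U^\eps_s)F=O(e^{-cs/\eps^2})+\sum_lD_l\check P_s\,\pi_\eps M_lF_l,
$$
and \eqref{Bern} applies.

Insert $P^\eps_s=\one_G+\one_YP^\eps_s$ in \eqref{Dyson}, and sort the terms by the last interval spent in the fast phase. With $\mathcal P_i=P^\eps_{s_0}W_\eps\cdots P^\eps_{s_{i-1}}W_\eps$ and $\mathcal P_0=I$,
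$$
(T_\eps(t)-S_\eps(t))f=\E\sum_{i=0}^N\pi_\eps\mathcal P_i\,\one_YP^\eps_{s_i}(W_\eps\one_G)^{N-i}F .
$$
We make three changes in the $i$-th term. First we replace $P_{s_i}^\eps$ by $U^\eps_{s_i}$. The kernel of $\mathcal P_i$ preserves the graph $\xi=x/\eps$, so $\|\pi_\eps\mathcal P_iH\|\le\|\pi_\eps H\|$, and by \eqref{TV} the error is at most $C\eps s_i^{-1/2}$. Second, we replace $W_\eps$ by $W_0$ to the right of $U^\eps_{s_i}$. We use \eqref{WW} and move the derivative onto $\gamma^\eps_{s_i}$; the error is at most $CN\eps s_i^{-1/2}$. Third, $\mathcal P_i$ now acts on a function with Lipschitz constant at most $Cs_i^{-1/2}$. By \eqref{PU} and \eqref{WW}, replacing its factors by $U^\eps$ and $W_0$ costs at most $C\eps(Ns_i^{-1/2}+\sum_ns_n^{-1/2})$.

By \eqref{clock} the total error is $O(\eps)$. The new sum is the contribution of the event $\tau>0$ to $\pi_\eps\tilde T_\eps(t)F$. At the point $x$ it equals
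$$
\iiint m\Big(s,\frac x\eps,\eta\Big)\gamma^\eps_s(y-x)F(y,\eta)\,dy\,d\eta\,\mu(ds)
=\iiint m\Big(s,\frac x\eps,\frac y\eps\Big)\gamma^\eps_s(y-x+\eps\zeta)\rho(\zeta)f(y)\,d\zeta\,dy\,\mu(ds).
$$
Since $\int\rho=1$ and $m$ is bounded, \eqref{grad} shows that this is $\tilde{\mathcal Q}_\eps f(x)+O(\eps)$.
\end{proof}

We now compute the norm of $\tilde{\mathcal Q}_\eps-\mathcal Q_\eps$. Put
$$
g_\xi(y,\eta)=\int m(s,\xi,\eta)\,(\gamma_s^\eps-\gamma_s)(y)\,\mu(ds).
$$
The norm is the supremum over $x$ of $\int|g_{x/\eps}(y-x,y/\eps)|\,dy$. By \eqref{grad}, shifting the first argument of $g$ by $\eps\zeta$, $\zeta\in[0,1)^d$, changes this integral by $O(\eps)$. Averaging over $\zeta$ makes the two arguments independent. Hence
$$
\|\tilde{\mathcal Q}_\eps-\mathcal Q_\eps\|=\sup_\xi\iint|g_\xi(y,\eta)|\,dy\,d\eta+O(\eps).
$$
By \eqref{UG}, $\|\gamma^\eps_s-\gamma_s\|_{L^1}\le C\omega(\eps)\max\{1,s^{-1}\}$. As $m$ is Lipschitz in $s$, we may replace $m(s,\xi,\eta)\mu(ds)$ by $m(0+,\xi,\eta)\one_{(0,1)}(s)\,ds$ at the cost $O(\omega(\eps))$. Together with Lemma \ref{L5} this gives
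\begin{equation}\label{reduce}
\Delta_\eps^{\rm op}(t)=m_0\,I_\eps+O(\eps+\omega(\eps)),\qquad I_\eps=\Big\|\int_0^1(\gamma^\eps_s-\gamma_s)\,ds\Big\|_{L^1}.
\end{equation}

\begin{proposition}\label{P2}
$c\,\varkappa(\eps)-C(\eps+\omega(\eps))\le I_\eps\le C(\varkappa(\eps)+\eps+\omega(\eps))$.
\end{proposition}

\begin{proof}
Apply Taylor's formula of second order to $\sigma\mapsto e^{s\Theta\cdot\nabla\nabla+\sigma\mathcal D^\eps}$, and use \eqref{Dest} twice with $s/2$. We get
$$
\|\gamma^\eps_s-\gamma_s-s\mathcal D^\eps\gamma_s\|_{L^1}\le C\omega(\eps/\sqrt s)^2 .
$$
By the Cauchy--Schwarz inequality,
$$
\int_0^1\omega(\eps/\sqrt s)^2ds\le C\int|z|^2a_Y(z)\int_0^1\min\{1,\eps^4|z|^4s^{-2}\}\,ds\,dz\le C\omega(\eps).
$$
So it is enough to study $\int_0^1s\mathcal D^\eps\gamma_s\,ds$.

For a real quartic form $Q$ put
$$
\mathcal K[Q](y)=\int_0^\infty s\,Q(\nabla)\gamma_s(y)\,ds,\qquad y\ne0 .
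$$
This function is homogeneous of degree $-d$. We claim that for $h\in\R^d$ and $Q^h(p)=(p\cdot h)^4$,
\begin{equation}\label{single}
\Big\|\int_0^1s\,\delta_h\gamma_s\,ds-\frac1{24}\one_{\{|h|\le|y|<1\}}\mathcal K[Q^h]\Big\|_{L^1}\le C\min\{|h|^2,|h|^4\}.
\end{equation}
Since $\|s\,\delta_h\gamma_s\|_{L^1}\le C|h|^2$, the claim holds for $|h|\ge1$, and for $|h|<1$ we may discard the times $s<|h|^2$. For the remaining times we use
$$
s\,\big\|\delta_h\gamma_s-\tfrac1{24}Q^h(\nabla)\gamma_s\big\|_{L^1}\le C|h|^6s^{-2},
$$
whose integral over $s>|h|^2$ is $C|h|^4$. It remains to exchange the cut-off $|h|^2\le s<1$ for the cut-off $|h|\le|y|<1$. We have $|s\,Q^h(\nabla)\gamma_s(y)|\le C|h|^4s^{-1-d/2}e^{-c|y|^2/s}$, and the integral
$$
\int_0^\infty\!\!\int_{\R^d}s^{-1-d/2}e^{-c|y|^2/s}\,\big|\one_{\{s<\varrho^2\}}-\one_{\{|y|<\varrho\}}\big|\,dy\,ds
$$
is finite and does not depend on $\varrho>0$. This proves \eqref{single}.

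Put $h=\eps u$ and integrate \eqref{single} against $\eps^{-2}\one_{\{|u|>r\}}\nu(du)$. By \eqref{compare} the error is $O(\omega(\eps))$. The main term is
$$
\frac{\eps^2}{24}\one_{\{|y|<1\}}\mathcal K[Q^\nu_{|y|/\eps}](y),\qquad Q_R^\nu(p)=\int_{r<|u|\le R}(p\cdot u)^4\nu(du).
$$
Passing to polar coordinates we obtain
\begin{equation}\label{Ieps}
I_\eps=\frac{\eps^2}{24}\int_1^{1/\eps}\|\mathcal K[Q^\nu_R]\|_{L^1(S^{d-1})}\frac{dR}R+O(\omega(\eps)).
\end{equation}

Away from the origin, $\mathcal K[Q]$ coincides with the distribution whose Fourier transform is the bounded function $Q(p)/(\Theta p\cdot p)^2$. Hence $\mathcal K[Q]=0$ if and only if this function is a polynomial, that is, a constant. The seminorms $\|\mathcal K[Q]\|_{L^1(S^{d-1})}$ and $\osc_{\Theta p\cdot p=1}Q$ on the finite-dimensional space of quartic forms thus have the same null space, and so they are equivalent.

Finally we pass from $Q_R^\nu$ to $|Y|^{-1}Q_R$. As $|u-z|\le r$, for $R\ge1$ and bounded $p$
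$$
\big|(p\cdot u)^4\one_{\{r<|u|\le R\}}-(p\cdot z)^4\one_{\{|z|\le R\}}\big|\le C(1+|z|^2)\big(R+R^2\one_{\{||z|-R|\le r\}}\big).
$$
The integral of the right-hand side against $\eps^2dR/R$ over $[1,1/\eps]$ is at most $C\eps(1+|z|^2)$. So this substitution changes \eqref{Ieps} by $O(\eps)$.
\end{proof}

The upper bound of the theorem follows from \eqref{reduce} and Proposition \ref{P2}. If $m_0>0$, they also give
\begin{equation}\label{kap}
\varkappa(\eps)\le C\big(\Delta^{\rm op}_\eps(t)+\eps+\omega(\eps)\big).
\end{equation}
For the remaining lower bounds we test on plane waves. If $h$ is bounded and periodic with zero mean, then
$$
\Big|\int\gamma_s(y-x)f_l(y)h(y/\eps)\,dy\Big|\le Ce^{-cs/\eps^2}\|h\| .
$$
This is trivial for $s\le\eps^2$, and follows from the Fourier series of $h$ for $s>\eps^2$. Apply it to $m(s,\xi,\cdot)$ minus its mean. For a start at $\star$ we have $\tau>0$ almost surely. Hence on $\eps\Ys$ we have $\mathcal Q_\eps f_l=\pi_\eps T(t)f_l+O(\eps^2)$ and $S_\eps(t)f_l=0$. Thus $\Delta^{\rm op}_\eps(t)\ge\Delta_\eps^{\rm pw}-C\eps^2$. Lemma \ref{L2} and \eqref{kap} complete the proof of Theorem \ref{T3}.
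\end{proof}

\begin{corollary}\label{C2}
Assume {\rm(M$'$)} and {\rm(U)}, and let $t>0$, $0<\beta\le1$. Then $\Delta_\eps(t)=O(\eps^\beta)$ if and only if
$$
\int_{|z|>R}a_Y(z)\,dz=O(R^{-2-\beta})\quad\hbox{as }R\to\infty .
$$
For connected $\Ys$ the same criterion applies to $\Delta^{\rm op}_\eps(t)$. In particular, $\Delta_\eps(t)\asymp\eps$ under the hypotheses of \cite{PZ}.
\end{corollary}

\begin{proof}
Both errors are at least $c\,\omega(\eps)-C\eps$, and $\omega(\eps)\ge\eps^{-2}\int_{|z|>1/\eps}a_Y$. Conversely, summing over dyadic shells, the tail condition gives $\int_{|z|>R}|z|^2a_Y=O(R^{-\beta})$ and $\int_{|z|\le R}|z|^4a_Y=O(R^{2-\beta})$. Hence $\omega(\eps)+\varkappa(\eps)=O(\eps^\beta)$.
\end{proof}

\begin{remark}
For $d\ge2$ the term $\varkappa$ can be the dominant one. Let $|Y|>1/2$, so that $a_Y$ is comparable to $a$, and let $v=1$. Put $R_n=2^{4^n}$. Let $a$ be the indicator of a large centred ball plus, for each $n$, $R_n^{-5/2}$ times the indicators of the unit balls centred at $\pm R_ne_1$. For $\eps_n=R_n^{-5/4}$ we have $\omega(\eps_n)\asymp R_n^{-1}$. For $2R_n\le R\le1/\eps_n$ we have $Q_R(p)=c_nR_n^{3/2}(p_1^4+o(1))$ with $c_n\asymp1$. Therefore
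$$
\Delta_{\eps_n}(t)\asymp\eps_n^{4/5},\qquad\Delta^{\rm op}_{\eps_n}(t)\asymp\eps_n^{4/5}\log(1/\eps_n).
$$
\end{remark}

\section*{Appendix: Correctors and the proof of Proposition \ref{P1}}

By the scaling $x\to x/\eps$, $s\to s/\eps^2$ we may take $\eps=1$. On $G$ there is nothing to prove. We fix a component, restrict all operators to $\xi\in Y_j$, and write $P_s$, $\mathcal L$, $\nu$, $\mathcal V$ for $P^1_s$, $\mathcal L^1_j$, $\nu_j$, $\mathcal V_j$.

We first check that for {\it every} $\xi\in Y_j$ one has $u(\xi,z)\in\mathcal V$ for $a^0(\xi,z)dz$-almost all $z$. Let $e\perp\mathcal V$ and $g(y)=e\cdot(y+\varphi(y))$. Since $\Theta_je\cdot e=0$, we have $g(y)=g(y')$ for almost every pair of points of $Y_j^\sharp$ with $a(y-y')>0$. The same then holds for almost every pair with $K_n(y,y')>0$. So on each cluster over $Y_j$ the function $g$ is almost everywhere equal to a constant. By \eqref{harm} and Lemma \ref{L1}(i) it equals that constant everywhere on the cluster, which is what we need.

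We write $M=O(\nabla^n)$ if $M$ is a finite sum of derivatives of order $n$ composed with kernel operators whose norms are bounded independently of $s$. We write $O(\nabla_{\mathcal V}^n)$ if all the derivatives are taken along $\mathcal V$. Orders add under composition, because derivatives commute with kernel operators.

Let $\Phi F(x,\xi)=F(x+\varphi(\xi),\xi)$. Then $P_s=\Phi e^{s\mathcal B}\Phi^{-1}$, where $\mathcal B=\mathcal A+H$ and
$$
HF(x,\xi)=\int a^0(\xi,z)\big(F(x+u(\xi,z),\xi+z)-F(x,\xi+z)\big)\,dz .
$$
The semigroup $e^{s\mathcal B}$ is Markov and $\Phi^{\pm1}-I=O(\nabla)$. Therefore
\begin{equation}\label{A0}
P_s-e^{s\mathcal B}=O(\nabla).
\end{equation}
The operator $H$ is a bounded kernel operator, and Taylor's formula with integral remainder gives
\begin{equation}\label{A1}
H=O(\nabla_{\mathcal V}),\qquad H\Pi=O(\nabla^2_{\mathcal V}),\qquad\Pi H=O(\nabla_{\mathcal V}^2).
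\end{equation}
Here the remainders are controlled by (M$'$). The first order term of $H\Pi$ vanishes by \eqref{harm}. That of $\Pi H$ vanishes by \eqref{harm} after the substitution $(\xi,z)\to(\xi+z,-z)$, see \eqref{sym}. Moreover, by the symmetry of $\nu$,
\begin{equation}\label{A2}
\Pi H\Pi=\Big(\mathcal L+\int_{|u|\le r}\delta_u\,\nu(du)\Big)\Pi=\mathcal L\Pi+O(\nabla^4_{\mathcal V}),\qquad\mathcal L=O(\nabla_{\mathcal V}^2).
\end{equation}

The second and third correctors are contained in the kernel operator
$$
\mathcal I=\big(I+\mathcal RH+(\mathcal RH)^2\big)\Pi .
$$
By \eqref{A1}, the difference $\mathcal I-\Pi=(I+\mathcal RH)\mathcal RH\Pi$ is both $O(\nabla_{\mathcal V})$ and $O(\nabla^2_{\mathcal V})$. From $\mathcal A\Pi=0$ and $\mathcal A\mathcal R=\Pi-I$ we get $\mathcal A\mathcal I=(\Pi-I)(H+H\mathcal RH)\Pi$, and hence
$$
\mathcal B\mathcal I=\Pi H\Pi+(\Pi H)\mathcal R(H\Pi)+H\mathcal RH\mathcal R(H\Pi).
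$$
The last two terms are $O(\nabla_{\mathcal V}^4)$ by \eqref{A1}, and so is $(\mathcal I-\Pi)\mathcal L$. With \eqref{A2} this yields
$$
\mathcal B\mathcal I-\mathcal I\mathcal L=O(\nabla_{\mathcal V}^4).
$$
Only two moments of $a$ were needed for this fourth order remainder.

By Duhamel's formula,
$$
e^{s\mathcal B}\mathcal Ie^{\mathcal L}-\mathcal Ie^{(s+1)\mathcal L}=\int_0^se^{(s-\sigma)\mathcal B}\,(\mathcal B\mathcal I-\mathcal I\mathcal L)\,e^{(\sigma+1)\mathcal L}\,d\sigma .
$$
The semigroup $e^{\sigma\mathcal L}$ contains a Gaussian factor that is nondegenerate on $\mathcal V$. So three of the four derivatives, applied to $e^{(\sigma+1)\mathcal L}$, produce a kernel operator of norm at most $C(1+\sigma)^{-3/2}$. This is integrable, and the right-hand side is $O(\nabla)$ uniformly in $s$. Further, $\mathcal I-\Pi=O(\nabla)$, and $e^{\mathcal L}-I=O(\nabla)$ because $e^{\mathcal L}$ is the convolution with a probability measure having a finite first moment. We conclude that
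\begin{equation}\label{A3}
e^{s\mathcal B}\Pi-e^{s\mathcal L}\Pi=O(\nabla).
\end{equation}
A second use of Duhamel's formula, together with \eqref{A1} and Lemma \ref{L1}(iii), gives
\begin{equation}\label{A4}
e^{s\mathcal B}(I-\Pi)-(e^{s\mathcal A}-\Pi)=\int_0^se^{(s-\sigma)\mathcal B}H\,(e^{\sigma\mathcal A}-\Pi)\,d\sigma=O(\nabla).
\end{equation}
Adding \eqref{A0}, \eqref{A3} and \eqref{A4}, we obtain $P_s-e^{s\mathcal L}\Pi=(e^{s\mathcal A}-\Pi)+O(\nabla)$, which is the assertion of Proposition \ref{P1}. \qed

\end{document}
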